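\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Homogenization of monotone elliptic systems in Musielak--Orlicz spaces without continuity or doubling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We homogenize periodic monotone systems whose growth is governed by an anisotropic $\mathcal N$--function $M(y,\xi)$ lying between two Young functions $m_1$ and $m_2$. We assume no continuity in $y$ and no $\Delta_2$ or $\nabla_2$--condition. Nothing further is needed for scalar equations, for isotropic $M$, or in the plane. For general systems it suffices that $W^{1,m_1}$ embeds into $L^{m_2}$ in dimension $d-1$. For $(p,q)$--growth this means $1/p-1/q\le 1/(d-1)$, and we prove that this bound is optimal, even on a ball. We also construct a system with smooth coefficients on a smooth domain whose solutions do not converge. That example yields a Lavrentiev gap for an autonomous convex functional.
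\end{abstract}

\section{Introduction}

This paper concerns the limit $\eps\to0$ in the Dirichlet problem
\begin{equation}\label{P}
\dv A\Big(\frac x\eps,\nabla u^\eps\Big)=\dv F\ \text{ in }\Omega,\qquad u^\eps=0\ \text{ on }\partial\Omega .
\end{equation}
Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $d\ge2$, $u^\eps:\Omega\to\R^N$ and $F\in L^\infty(\Omega;\R^{d\times N})$. The expected limit problem is
\begin{equation}\label{H}
\dv\hat A(\nabla u)=\dv F\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where, with $Y=(0,1)^d$ and a $Y$--periodic corrector $w_\xi$,
\begin{equation}\label{cell}
\hat A(\xi)=\int_YA(y,\xi+\nabla w_\xi)\,dy,\qquad \dv A(y,\xi+\nabla w_\xi)=0 .
\end{equation}

Zhikov and Pastukhova \cite{ZP11} justified this limit for variable exponent growth. Bul\'\i\v cek, Gwiazda, Kalousek and \'Swierczewska-Gwiazda \cite{B1} treated general Musielak--Orlicz growth. They assumed a log-H\"older condition, recalled below as (M3), and one of the following:
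\begin{center}
(C1) $\Omega$ is star-shaped;\quad (C2) $N=1$;\quad (C3) $W^{1,m_1}(\Omega)\hookrightarrow L^{m_2}(\Omega)$.
\end{center}
In \cite{B2} they replaced (M3) by the $\Delta_2$--condition for $M$ or for $M^*$. More is known for minimization problems. Improving on M\"uller \cite{Mu}, Ruf and Sch\"affner \cite{RS} homogenized convex functionals and their Euler--Lagrange equations, assuming either stability under componentwise truncation or $p$--coercivity with $p>d-1$. Nonconvex integrands with isotropic doubling growth are treated in \cite{APS}. These variational results do not cover operators without a potential. Our aim is to find out which of the hypotheses of \cite{B1,B2} are really needed.

We keep the structural assumptions of \cite{B1}:
\begin{itemize}
\item[(A1)] $A:\R^d\times\R^{d\times N}\to\R^{d\times N}$ is a Carath\'eodory map;
\item[(A2)] $A$ is $Y$--periodic in $y$;
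\item[(A3)] $A(y,\xi)\cdot\xi\ge c\big(M(y,\xi)+M^*(y,A(y,\xi))\big)$ for some $c\in(0,1]$;
\item[(A4)] $(A(y,\xi)-A(y,\eta))\cdot(\xi-\eta)>0$ whenever $\xi\ne\eta$;
\item[(M1)] $M$ is an $\mathcal N$--function, $Y$--periodic in $y$;
\item[(M2)] $m_1(|\xi|)\le M(y,\xi)\le m_2(|\xi|)$ for two $\mathcal N$--functions $m_1,m_2$ on $[0,\infty)$.
\end{itemize}
The additional condition of \cite{B1}, which we shall \emph{not} assume, is:
\begin{itemize}
\item[(M3)] there are $C,D,E>0$ and $G\ge1$ such that, for small concentric cubes $Q\subset\tilde Q$ with edges $2h$ and $4h$ and for $y\in Q$,
\[
M(y,\xi)\le C\max\{|\xi|,G\}^{D/|\log(Eh)|}\big(\textstyle\inf_{y'\in\tilde Q}M(y',\cdot)\big)^{**}(\xi).
\]
\end{itemize}
Instead we use either of two conditions which allow one to localize:
\begin{itemize}
\item[(L1)] there is $K\ge1$ such that $M(y,\xi B)\le M(y,K\xi)$ for all $B\in\R^{N\times N}$ of operator norm at most $1$;
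\item[(L2)] $W^{1,m_1}((0,1)^{d-1})\hookrightarrow L^{m_2}((0,1)^{d-1})$.
\end{itemize}

Put $M^\eps(x,\xi)=M(x/\eps,\xi)$ and
\[
V_0^M=\{v\in W_0^{1,1}(\Omega;\R^N):\nabla v\in L^M\},\qquad
V^M_{per}=\{v\in W^{1,1}_{per}(Y;\R^N):\nabla v\in L^M\},
\]
where periodic functions have mean zero. A \emph{distributional solution} of \eqref{P} is a function in $V_0^{M^\eps}$, with flux in $L^{(M^\eps)^*}$, which satisfies the equation against smooth test functions. As in \cite{B1}, it is a \emph{weak solution} if all test functions in $V_0^{M^\eps}$ are allowed. We use the same terms for \eqref{H} and \eqref{cell}. By (A4), weak solutions are unique.

Smooth functions need not be dense in these spaces, and weak solutions are not known to exist in full generality. We therefore also use a regularization. Let $m(t)=\int_0^{2t}m_2(s)\,ds/s$. This is a $C^1$ $\mathcal N$--function with $m_2(t)\le m(t)\le m_2(2t)$. For $0\le\delta\le1$ set
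\[
A_\delta(y,\xi)=A(y,\xi)+\delta\nabla_\xi m(|\xi|),\qquad M_\delta(y,\xi)=M(y,\xi)+\delta m(|\xi|).
\]
For $\delta>0$ the Dirichlet and cell problems for $A_\delta$ always have weak solutions (Section~\ref{sA}). We denote the Dirichlet solution by $u^\eps_\delta$ and the homogenized operator by $\hat A_\delta$.

\begin{Theorem}\label{T1}
Assume {\rm(A1)--(A4), (M1), (M2)}, and either {\rm(L1)} or {\rm(L2)}. Consider one of the following two settings.
\begin{itemize}
\item[\rm(a)] The cell problems have weak solutions, $\hat A$ is defined by them, and $u^\eps$ are weak solutions of \eqref{P}.
\item[\rm(b)] No solvability is assumed. The sequence $\delta_j\downarrow0$ is such that $\hat A_{\delta_j}$ converges locally uniformly, $\hat A$ is the limit, and $u^\eps$ is any weak limit point of $(u^\eps_{\delta_j})_j$ in $W^{1,1}_0$.
\end{itemize}
In both settings $\hat A$ is continuous and strictly monotone, and there is an $\mathcal N$--function $f$ with
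\begin{equation}\label{coer}
\hat A(\xi)\cdot\xi\ge c\big(f(\xi)+f^*(\hat A(\xi))\big).
\end{equation}
Problem \eqref{H} has a unique weak solution $u\in V_0^f$, and as $\eps\to0$,
\[
u^\eps\wto u\ \text{ in }W_0^{1,1}(\Omega;\R^N),\qquad
A(\cdot/\eps,\nabla u^\eps)\wto\hat A(\nabla u)\ \text{ in }L^1(\Omega;\R^{d\times N}).
\]

Setting {\rm(b)} is always available. Every sequence $\delta_j\downarrow0$ has a subsequence as required, independent of $\Omega$ and $F$. The limit points $u^\eps$ exist and are distributional solutions of \eqref{P}, and \eqref{cell} holds with distributional solutions $w_\xi$. If $M$ depends only on $(y,|\xi|)$, or $A(y,\cdot)$ is a gradient, or $M^*$ satisfies $\Delta_2$, then the whole families $\hat A_\delta$ and $u^\eps_\delta$ converge as $\delta\to0$.
\end{Theorem}

Setting (a) applies under the hypotheses of \cite{B1}, and whenever $M$ satisfies $\Delta_2$ (Lemma~\ref{ex}). If smooth periodic functions are modularly dense in $V^M_{per}$, then distributional correctors are weak ones, so both settings give the same $\hat A$.

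Condition (L1) holds if $N=1$, and for every $N$ if $M=M(y,|\xi|)$. For example, $M$ may equal $e^{|\xi|^2}-1$ on an arbitrary measurable part of the cell and $|\xi|\log(1+|\xi|)$ on the rest. Condition (L2) always holds for $d=2$, because $W^{1,1}(0,1)\subset L^\infty$. It also follows from (C3): extend a function of $d-1$ variables as a constant in the last variable. Thus (M3) can simply be deleted in cases (C2) and (C3) of \cite[Theorem~1.1]{B1}, and (C3) can be weakened by one dimension.

For $m_1\simeq t^p$ and $m_2\simeq t^p+t^q$ with $1<p<q<\infty$, condition (L2) reads $1/p-1/q\le1/(d-1)$. This range cannot be enlarged.

\begin{Theorem}\label{T2}
Let $d\ge3$, $1<p<q<\infty$ and $1/p-1/q>1/(d-1)$. Let $\Omega$ be any bounded Lipschitz domain, for instance a ball. For each setting of Theorem~\ref{T1} there are $F\in C_c^\infty$ and $M$ satisfying {\rm(M1)}, with $M,M^*\in\Delta_2$ and
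\[
\kappa|\xi|^p\le M(y,\xi)\le C(|\xi|^p+|\xi|^q),\qquad\kappa>0,
\]
such that for $A=\nabla_\xi M$ no weak limit point of $(u^\eps)$ is a weak solution of \eqref{H}. One can take $N=2$ in setting {\rm(a)} and $N=3$ in setting {\rm(b)}.
\end{Theorem}

So (M3) cannot be deleted in case (C1). Nor can it be replaced there by $\Delta_2$, and hence the star-shaped alternative in \cite[Theorem~1.2]{B2} (we refer to the arXiv version) does not hold as stated. One might still hope that (M3) alone suffices on every Lipschitz domain. This is false as well.

\begin{Theorem}\label{T3}
Let $d\ge5$ and $N=2(d-2)$. There are a bounded domain $\Omega$, of class $C^\infty$ if $d\ge6$ and $C^1$ if $d=5$, a field $F\in C^\infty(\overline\Omega)$, and a $C^\infty$ function $M$ satisfying {\rm(M1)--(M3)} with $M,M^*\in\Delta_2$, such that for $A=\nabla_\xi M$ the weak solutions $u^\eps$ have two different weak limit points as $\eps\to0$.

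On the same domain there are $1<p<q<\infty$ and a constant linear map $P$ such that the autonomous functional $\int_\Omega(|\nabla u|^p+|P\nabla u|^q)$ has a Lavrentiev gap between $C_c^\infty(\Omega;\R^N)$ and $W_0^{1,p}(\Omega;\R^N)$.
\end{Theorem}

The last assertion settles a question left open by Koch, Ruf and Sch\"affner \cite{KRS}, who excluded such gaps for $1/p-1/q\le1/(d-1)$. We do not decide whether (M3) alone suffices for $d=3,4$, or whether the limits in setting (b) are always independent of $(\delta_j)$.

We prove Theorem~\ref{T1} with Tartar's oscillating test functions \cite{MT} and a pointwise div--curl lemma. That a div--curl identity can survive for the absolutely continuous part of a product is an idea of Zhikov and Pastukhova \cite{ZP10}. The blow-up method is that of Fonseca and M\"uller \cite{FM}. Gaining one dimension through cut-off functions adapted to good surfaces is taken from Briane and Casado-D\'\i az \cite{BC} and from \cite{RS,KRS}. Truncation and density arguments related to (L1) appear in \cite{RS,APS}. After blow-up the energy is diffuse, and this is what lets us use a merely continuous embedding in (L2). The construction for Theorem~\ref{T2} starts from Zhikov's checkerboard example \cite{Z}.

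Section~\ref{S2} contains the localization tools and the properties of $\hat A$. Theorem~\ref{T1} is proved in Section~\ref{S3}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S4}. The appendix gives the existence result that we use.

\section{Preliminaries}\label{S2}

\subsection{Function spaces related to the problem}

An $\mathcal N$--function is a Carath\'eodory function which is convex and even in $\xi$, vanishes only at $0$, and is sublinear at $0$ and superlinear at infinity. The space $L^M$ carries the Luxemburg norm, and $E^M$ is the closure of $L^\infty$ in it. We have $L^{M^*}=(E^M)^*$, and under $\Delta_2$ the space $L^M=E^M$ is separable; see \cite[Appendix~A]{B1}.

By (M2), bounds in $L^M$ or $L^{M^*}$ give equi-integrability, with a modulus depending only on $m_1$, $m_2$ and the bound. From (A3) and Young's inequality,
\begin{equation}\label{growth}
A(y,0)=0,\qquad M^*(y,A(y,\xi))\le M(y,2\xi/c).
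\end{equation}
In particular $A$ is bounded for bounded $\xi$. We write $(\nabla u)_{ij}=\partial_iu_j$ and $Q_r=(-r,r)^d$, and we often omit the spatial argument of $A$ and $M$.

The first lemma is an Orlicz form of the cut-off lemma in \cite{KRS}.

\begin{Lemma}\label{cut}
Assume {\rm(L2)}. If $L\ge1$ and $\int_{Q_2}(|z|+m_1(|\nabla z|))\le L$, then there is a Lipschitz function $\theta:\R^d\to[0,1]$, equal to $1$ on $Q_1$ and to $0$ outside $Q_2$, such that
\[
\int_{Q_2}m_2\Big(\frac{|z||\nabla\theta|}{CL}\Big)\le2,\qquad C=C(d,m_1,m_2).
\]
\end{Lemma}

\begin{proof}
For each $i$ and each sign, let $T_i^\pm$ be the set of $t\in\pm(1,2)$ for which $z$ is $W^{1,1}$ on the slice $\{x_i=t\}$ and the integral of $|z|+m_1(|\nabla z|)$ over that slice is at most $2L$. Then $|T_i^\pm|\ge1/2$. By (L2) and the Poincar\'e inequality, the $L^{m_2}$--norm of $z$ on these slices is at most $C_1L$.

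Let $g_i$ equal $1$ on $[-1,1]$ and $0$ outside $(-2,2)$, with $g_i'=\mp1_{T_i^\pm}/|T_i^\pm|$ on $\pm(1,2)$. Put $\theta=\prod_ig_i(x_i)$. Then $|\nabla\theta|\le2\sum_i1_{T_i^+\cup T_i^-}(x_i)$. Convexity and Fubini's theorem give the claim with $C=2dC_1$.
\end{proof}

\begin{Lemma}\label{dens}
Let $f$ be an $\mathcal N$--function independent of $x$ which satisfies {\rm(M2)} and either {\rm(L1)} or {\rm(L2)}. If $\tau\in L^{f^*}(\Omega)$ and $\dv\tau=0$ in distributions, then $\int_\Omega\tau\cdot\nabla u=0$ for every $u\in V_0^f$. The same holds in the periodic setting.
\end{Lemma}

\begin{proof}
Extend $u$ by zero. Cover $\overline\Omega$ by cubes $x_i+Q_{r_i}$, so small that for some vector $b_i$ and all small $t>0$ the compact set $\overline\Omega\cap(x_i+\overline Q_{2r_i})+tb_i$ lies in $\Omega$. Take Lipschitz cut-offs $\theta_i$ between $x_i+Q_{r_i}$ and $x_i+Q_{2r_i}$, and put $u_i=u\,\theta_i\prod_{l<i}(1-\theta_l)$. Then $u=\sum u_i$. We first arrange that $\nabla u_i\in L^f$.

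Under (L2), choose the $\theta_i$ by Lemma~\ref{cut}, after rescaling. Then $\nabla\theta_i\otimes u\in L^{m_2}$, which suffices.

Under (L1), let $\zeta$ be smooth, equal to $1$ near $0$ and compactly supported. The gradient of $\zeta(|u|/l)u$ is $\nabla u\,B_l$ with $B_l$ uniformly bounded, and it tends to $\nabla u$ a.e. By (L1), Young's inequality and dominated convergence, we may therefore assume that $u$ is bounded. Then any choice of $\theta_i$ works.

Now translate $u_i$ by $tb_i$ and mollify, obtaining $u_{i,t}\in C_c^\infty(\Omega)$. For small $\lambda>0$, Jensen's inequality bounds $f(\lambda\nabla u_{i,t})$ by a family that converges in $L^1$. Hence $\tau\cdot\nabla u_{i,t}$ is equi-integrable, and Vitali's theorem gives $\int\tau\cdot\nabla u_i=0$. In the periodic case mollification alone suffices.
\end{proof}

\subsection{Tools used for homogenization}

\begin{Lemma}[pointwise div--curl lemma]\label{dc}
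Let $U\subset\R^d$ be bounded and open, and let $G\in L^\infty(U)$. Let the $\mathcal N$--functions $M_k$ satisfy {\rm(M2)} and either {\rm(L1)} or {\rm(L2)}, with $m_1,m_2,K$ independent of $k$. Suppose that
\[
v_k\wto v\ \text{in }W^{1,1}(U),\qquad\sigma_k\wto\sigma\ \text{in }L^1(U),\qquad
\|\nabla v_k\|_{L^{M_k}}+\|\sigma_k\|_{L^{M_k^*}}\le C .
\]
Suppose also that $\sigma_k\cdot\nabla v_k\ge0$ a.e., and that $\int(\sigma_k-G)\cdot\nabla\varphi=0$ for all $\varphi\in W^{1,1}$ with compact support in $U$ and $\nabla\varphi\in L^{M_k}$. Then $\sigma\cdot\nabla v\ge0$ a.e., and $\sigma\cdot\nabla v\in L^1(U)$.
\end{Lemma}

\begin{proof}
\textbf{Step 1: blow-up.} Multiplying by constants and passing to a subsequence, we may assume that $e_k=M_k(\nabla v_k)+M_k^*(\sigma_k)$ converges weakly$^*$ to a finite measure $\mu$. Almost every $x_0\in U$ has the following properties: it is a Lebesgue point of $\sigma$ and $G$; the function $v$ is $L^1$--differentiable there \cite[Chapter~6]{EG}; and the blow-ups of $\mu$ at $x_0$ converge to $\Lambda\,dx$, where $\Lambda=\frac{d\mu}{dx}(x_0)$. Fix such a point and put $\xi=\nabla v(x_0)$. It suffices to prove
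\begin{equation}\label{goal}
0\le\sigma(x_0)\cdot\xi\le\Lambda .
\end{equation}

For $r_j\to0$ and $k_j\to\infty$ put
\[
z_j(x)=r_j^{-1}\big(v_{k_j}(x_0+r_jx)-v(x_0)\big)-\xi^Tx .
\]
Write $s_j,G_j,e_j,M_j$ for $\sigma_{k_j},G,e_{k_j},M_{k_j}$ evaluated at $x_0+r_jx$. If $k_j$ grows fast enough, then on $Q_2$
\begin{gather*}
z_j\to0\ \text{ and }\ G_j\to G(x_0)\ \text{ in }L^1,\qquad s_j\wto\sigma(x_0)\ \text{ in }L^1,\\
\limsup_j\int_Se_j\le\Lambda|S|\quad\text{for every compact }S\subset\overline Q_2 .
\end{gather*}
Here the bound on $e_j$ makes $(s_j)$ equi-integrable. By convexity, $M_j(\nabla z_j/2)\le e_j+m_2(|\xi|)$.

\textbf{Step 2: cut-off functions.} Let $1/h\ge3$ be an integer. We construct $\theta_j:Q_2\to[0,1]$, vanishing outside $Q_{1+2h}$, such that $\theta_jz_j\in W^{1,1}$, the remainder $R_j=\nabla(\theta_jz_j)-\theta_j\nabla z_j$ is bounded in $L^{M_j}$, and
\begin{equation}\label{small}
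\limsup_j\int_{Q_2}\big(|\theta_j-1_{Q_1}|+|s_j\cdot R_j|\big)\le Ch,
\end{equation}
with $C$ independent of $h$.

Assume (L1). Take a smooth cut-off $\varphi$ between $Q_1$ and $Q_{1+2h}$. Take a smooth, compactly supported $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ near $0$ and $|t\zeta'(t)|\le h$. Put $\theta_j=\varphi\,\zeta(|z_j|)$. Then $\theta_j\to\varphi$ in measure, and
\[
R_j=\zeta(|z_j|)\nabla\varphi\otimes z_j+h\,\nabla z_jB_j,\qquad\|B_j\|\le1 .
\]
The first term is uniformly bounded and tends to $0$ in measure, so its product with $s_j$ tends to $0$ in $L^1$. For the second term, Young's inequality and (L1) give
\[
|s_j\cdot\nabla z_jB_j|\le2K\big(M_j^*(s_j)+M_j(\nabla z_j/2)\big).
\]
This proves \eqref{small}.

Assume (L2). There are at most $Ch^{1-d}$ points $x_i\in\partial Q_1\cap h\Z^d$, and the cubes $x_i+Q_h$ cover a neighbourhood of $\partial Q_1$. By Step 1, for large $j$ all the functions $z_j(x_i+h\,\cdot)/(2h)$ satisfy the hypothesis of Lemma~\ref{cut} with
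\[
L=4^d(\Lambda+m_2(|\xi|))+1 .
\]
This number does not depend on $h$. Scaling back, we obtain cut-offs $\theta_j^i$ between $x_i+Q_h$ and $x_i+Q_{2h}$ with $\int m_2(|z_j||\nabla\theta_j^i|/C_1)\le2h^d$, where $C_1$ is independent of $h$.

Let $\theta_j=1$ on $Q_1$ and $\theta_j=\max_i\theta_j^i$ elsewhere. This function is Lipschitz, and $|\nabla\theta_j|\le\max_i|\nabla\theta^i_j|$. Thus $\int m_2(|R_j|/C_1)\le Ch$. Moreover $R_j$ is supported in $S=\overline Q_{1+2h}\setminus Q_1$, and $|S|\le Ch$. Therefore
\[
\limsup_j\int|s_j\cdot R_j|\le C_1\limsup_j\int_S\big(e_j+m_2(|R_j|/C_1)\big)\le Ch,
\]
and \eqref{small} follows again.

\textbf{Step 3: conclusion.} The function $\theta_jz_j$ is an admissible test function, and its gradients are equi-integrable. Hence
\[
\int s_j\cdot\nabla(\theta_jz_j)=\int(G_j-G(x_0))\cdot\nabla(\theta_jz_j)\to0 .
\]
Consequently,
\[
\int\theta_j\,s_j\cdot(\xi+\nabla z_j)=\int\theta_j\,s_j\cdot\xi-\int s_j\cdot R_j+o(1).
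\]
The left side lies between $0$ and $\int_{Q_{1+2h}}e_j$. By \eqref{small} and the equi-integrability of $(s_j)$, the right side tends to $|Q_1|\,\sigma(x_0)\cdot\xi$ when first $j\to\infty$ and then $h\to0$. This proves \eqref{goal}.
\end{proof}

\begin{Lemma}\label{per}
Let $\tau\in L^{M^*}(Y)$ be periodic, with $\int_Y\tau\cdot\nabla w=0$ for all $w\in V^M_{per}$. Then $\int\tau(x/\eps)\cdot\nabla\varphi\,dx=0$ for every compactly supported $\varphi\in W^{1,1}(\R^d)$ with $\nabla\varphi\in L^{M^\eps}$.
\end{Lemma}

\begin{proof}
Test with $w(y)=\sum_{l\in\Z^d}\varphi(\eps(y+l))$ minus its mean. The sum is finite on $Y$.
\end{proof}

We also use Minty's observation: if $B$ is continuous and $(\sigma-B(\eta))\cdot(g-\eta)\ge0$ for a dense set of $\eta$, then $\sigma=B(g)$.

\subsection{Properties of the mapping $\hat A$}\label{sA}

Since $M_\delta^*(a+\delta b)\le M^*(a)+\delta m^*(|b|)$, the pair $(A_\delta,M_\delta)$ satisfies (A1)--(A4) with the same $c$. It satisfies (M2) with $m_1$ and $m_2(3\,\cdot)$, and it inherits (L1) or (L2) uniformly in $\delta$.

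For $\delta>0$ we have $\delta m\le M_\delta\le2m$, and $m(|\cdot|)$ satisfies (L1). Lemmas~\ref{dens} and~\ref{ex} then give weak solutions of all the regularized problems.

For any $\delta\in[0,1]$, testing a weak solution with itself and using Young's inequality gives
\begin{equation}\label{apr}
\int M_\delta(g)+M_\delta^*(A_\delta(g))\le C .
\end{equation}
Here $g$ is either $\nabla u_\delta^\eps$ or the cell gradient $g_{\delta,\xi}=\xi+\nabla w_{\delta,\xi}$. The constant is independent of $\eps$ and $\delta$, and locally uniform in $\xi$.

To treat both settings at once, we put $\delta_j=0$ for all $j$ in setting (a). The next lemma uses neither (L1) nor (L2).

\begin{Lemma}\label{hat}
A subsequence of $\hat A_{\delta_j}$ converges locally uniformly. Every such limit $\hat A$ is continuous and strictly monotone, and satisfies \eqref{coer} with
\[
f=\lim_jf_{\delta_j},\qquad f_\delta(\xi)=\inf_{w\in V_{per}^{M_\delta}}\int_YM_\delta(y,\xi+\nabla w)\,dy .
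\]
The function $f$ is an $\mathcal N$--function satisfying {\rm(M2)}, and it satisfies {\rm(L1)} if $M$ does.
\end{Lemma}

\begin{proof}
By \eqref{apr}, the maps $\hat A_{\delta_j}$ are locally uniformly bounded. Let $\xi_k,\xi_k'$ be bounded sequences, let $\delta=\delta_{j_k}$ with arbitrary indices $j_k$, and put $g_k=g_{\delta,\xi_k}$, $g'_k=g_{\delta,\xi_k'}$. Testing each cell problem with both correctors gives
\[
I_k:=(\hat A_\delta(\xi_k)-\hat A_\delta(\xi_k'))\cdot(\xi_k-\xi_k')\ge\int_Y(A(g_k)-A(g_k'))\cdot(g_k-g_k')\ge0 .
\]
Suppose $I_k\to0$. For $0<t<R$ and a.e.\ $y$, the function $(A(y,a)-A(y,b))\cdot(a-b)$ has a positive minimum on $\{|a|,|b|\le R,\ |a-b|\ge t\}$. As $g_k$ and $g_k'$ are bounded in $L^1$, it follows that $g_k-g_k'\to0$ in measure. By continuity, $A_\delta(g_k)-A_\delta(g_k')\to0$ in measure too. Both differences are equi-integrable, so their means tend to zero:
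\[
\xi_k-\xi_k'\to0,\qquad\hat A_\delta(\xi_k)-\hat A_\delta(\xi_k')\to0 .
\]
Since $\xi_k-\xi_k'\to0$ forces $I_k\to0$, this proves local equicontinuity, and the Arzel\`a--Ascoli theorem applies. Taking constant sequences $\xi_k,\xi_k'$ shows that any limit is strictly monotone.

The functions $f_\delta$ are convex, even, and nondecreasing in $\delta>0$. By Jensen's inequality, $m_1\le f_\delta\le m_2+\delta m$. Replacing a competitor $w$ for $K\xi$ by $B^Tw/K$ shows that they inherit (L1). Thus $f$ has the stated properties.

Finally, for $w\in V^{M_\delta}_{per}$ we have $\hat A_\delta(\xi)\cdot\eta=\int_YA_\delta(g_{\delta,\xi})\cdot(\eta+\nabla w)$. Young's inequality gives $\hat A_\delta(\xi)\cdot\eta-f_\delta(\eta)\le\int_YM_\delta^*(A_\delta(g_{\delta,\xi}))$. Together with (A3) this yields
\[
\hat A_\delta(\xi)\cdot\xi\ge c\big(f_\delta(\xi)+\hat A_\delta(\xi)\cdot\eta-f_\delta(\eta)\big).
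\]
Pass to the limit and take the supremum over $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

\subsection{Setting of the problem}

We first remove the regularization at a fixed scale. Let $g_\delta$ be either $\nabla u^\eps_\delta$ with $\eps$ fixed, or $g_{\delta,\xi}$ with $\xi$ fixed. Put $\xi_0=0$ in the first case, and $\xi_0=\xi$, $F=0$ in the second. Let $\sigma_\delta=A_\delta(g_\delta)$. By \eqref{apr}, the family $(g_\delta,\sigma_\delta)$ is weakly relatively compact in $L^1$.

\begin{Lemma}\label{fixed}
Assume {\rm(L1)} or {\rm(L2)}. Every weak limit point $(g,\sigma)$ as $\delta\to0$ satisfies $\sigma=A(g)$ and defines a distributional solution. In the three cases listed at the end of Theorem~\ref{T1}, there is only one limit point.
\end{Lemma}

\begin{proof}
For a constant matrix $\eta$, apply Lemma~\ref{dc} to the gradients $g_\delta-\eta$ and the fields $\sigma_\delta-A_\delta(\eta)$, with $G=F-A(\eta)$. This is allowed because $A_\delta(\eta)-A(\eta)$ is constant. In the periodic case we work on a large cube and use Lemma~\ref{per}. We obtain $(\sigma-A(\eta))\cdot(g-\eta)\ge0$ a.e., hence $\sigma=A(g)$. For $\eta=0$ the lemma also gives $\sigma\cdot g\in L^1$. By (A3), $g\in L^M$ and $\sigma\in L^{M^*}$. The equation passes to the limit in distributions.

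In each of the three special cases there is an integrable $h$ such that
\begin{equation}\label{rect}
(A(a)-A(b))\cdot b\le CA(a)\cdot a+h\qquad\text{for all }a,b .
\end{equation}
If $A=\nabla\Phi$ with $\Phi(0)=0$, the left side is at most $\Phi^*(A(a))\le A(a)\cdot a$. If $M^*\in\Delta_2$, bound it by $cM^*(A(a)/c)$ and use (A3). If $M$ is isotropic, then $A(b)\cdot b\ge c|A(b)||b|$ for all $b$. So the left side can be positive only if $|A(b)|\le|A(a)|/c$. By monotonicity it is then at most
\[
(A(a)-A(b))\cdot a\le(1+1/c)|A(a)||a|\le CA(a)\cdot a .
\]

Let $(g',\sigma')$ be a second limit point. Since $\sigma'\in L^{M^*}\subset L^{m^*}$, Lemma~\ref{dens} gives
\[
\int(\sigma'-\sigma_\delta)\cdot(g_\delta-\xi_0)=0 .
\]
Put $E_l=\{|g|+|\sigma'|\le l\}$. Outside $E_l$, \eqref{rect} gives $(\sigma'-\sigma_\delta)\cdot g_\delta\le C\sigma'\cdot g'+h$. On $E_l$, monotonicity gives
\[
(\sigma'-\sigma_\delta)\cdot g_\delta\le\sigma'\cdot g_\delta-\sigma_\delta\cdot g-A_\delta(g)\cdot(g_\delta-g).
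\]
Let $\delta\to0$ along the sequence defining $(g,\sigma)$, and then let $l\to\infty$. We get $\int(\sigma'-\sigma)\cdot(g-\xi_0)\ge0$. Adding the symmetric inequality gives $\int(\sigma'-\sigma)\cdot(g'-g)\le0$, and (A4) implies $g=g'$.
\end{proof}

Lemmas~\ref{hat} and~\ref{fixed} prove every assertion of Theorem~\ref{T1} except the solvability of \eqref{H} and the convergence as $\eps\to0$.

\subsection{Identification of the homogenized problem}

Let $\eps_k\to0$ and $j_k\to\infty$. Write $A_k=A_{\delta_{j_k}}$ and
\[
M_k=M_{\delta_{j_k}}^{\eps_k},\qquad u_k=u^{\eps_k}_{\delta_{j_k}},\qquad\sigma_k=A_k(x/\eps_k,\nabla u_k).
\]
By \eqref{apr}, along a subsequence $u_k\wto u$ in $W_0^{1,1}$ and $\sigma_k\wto\sigma$ in $L^1$. Moreover $\dv\sigma=\dv F$.

\medskip\noindent
\textbf{Step 1: $\sigma=\hat A(\nabla u)$.} Fix $\xi$. Let $w_k$ be the corresponding corrector for $A_k$, and put $\tau_k=A_k(y,\xi+\nabla w_k)$. The periodic fields $\nabla w_k$ and $\tau_k$ are equi-integrable, and their means converge to $0$ and $\hat A(\xi)$. Therefore
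\[
\eps_kw_k(\cdot/\eps_k)\wto0\ \text{ in }W^{1,1}(\Omega),\qquad\tau_k(\cdot/\eps_k)\wto\hat A(\xi)\ \text{ in }L^1(\Omega).
\]
Apply Lemma~\ref{dc} with $G=F$ to
\[
u_k-\xi^Tx-\eps_kw_k(x/\eps_k)\qquad\text{and}\qquad\sigma_k-\tau_k(x/\eps_k).
\]
The norm bounds follow from \eqref{apr}, the sign condition from (A4), and the orthogonality from Lemma~\ref{per}. We conclude that $(\sigma-\hat A(\xi))\cdot(\nabla u-\xi)\ge0$ a.e. Using a countable dense set of $\xi$ and the continuity of $\hat A$, we get $\sigma=\hat A(\nabla u)$.

\medskip\noindent
\textbf{Step 2: $u$ is the weak solution.} Lemma~\ref{dc}, applied to $(u_k,\sigma_k)$, shows that $\sigma\cdot\nabla u\in L^1$. By \eqref{coer}, $u\in V_0^f$ and $\sigma\in L^{f^*}$. Lemma~\ref{dens}, applied to $\sigma-F$, shows that $u$ is a weak solution of \eqref{H}. It is unique because $\hat A$ is strictly monotone. Hence the whole sequence $(u_k,\sigma_k)$ converges. This completes the proof in setting (a).

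\medskip\noindent
\textbf{Step 3: setting (b).} Fix a dense sequence $(\phi_i)$ in $C(\overline\Omega;\R^{d\times N})$. By Lemma~\ref{fixed} and Rellich's theorem, we can choose $j_k\ge k$ such that
\[
\|u_k-u^{\eps_k}\|_{L^1}+\sum_{i\le k}\Big|\int_\Omega\big(\sigma_k-A(x/\eps_k,\nabla u^{\eps_k})\big)\cdot\phi_i\Big|\le\frac1k .
\]
The gradients and fluxes of $u^{\eps_k}$ are equi-integrable, by \eqref{apr} and lower semicontinuity. They therefore have the limits found in Steps 1 and 2.\qed

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{S4}

In this section $A=\nabla_\xi M$, with $M$ strictly convex and $M\in\Delta_2$. Then (A1)--(A4) hold with $c=1$. Weak solutions exist by Lemma~\ref{ex}, and they minimize $\int(M^\eps(\nabla u)-F\cdot\nabla u)$ over $V_0^{M^\eps}$. We write $p',q'$ for the conjugate exponents.

\subsection{Optimality of the exponent}

Let $n=d-1\ge2$. We need a version of Zhikov's pair of orthogonal fields \cite{Z} with a singularity of arbitrary order.

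\begin{Lemma}\label{pair}
Let $-1<\alpha<n-1$. There are $z:\R^n\to\R^2$ and $\tau:\R^n\to\R^{n\times2}$, smooth off $\Z^n$, with the following properties.
\begin{itemize}
\item[\rm(i)] The maps $z-y_1e_1$ and $\tau$ are $\Z^n$--periodic, and $\tau$ has mean $e_1\otimes e_1$.
\item[\rm(ii)] $\tau\cdot\nabla z=0$ off $\Z^n$, and $\dv\tau=0$ in distributions on $\R^n$.
\item[\rm(iii)] In the cell $(-\frac12,\frac12)^n$, $\tau$ is supported in $\{|(y_2,\dots,y_n)|\le\frac14\}$.
\item[\rm(iv)] Near $0$, the maps $z$ and $\tau$ are homogeneous of degrees $-\alpha$ and $\alpha+1-n$.
\end{itemize}
\end{Lemma}

\begin{proof}
Work in the cell, and write $y=(t,w)\in\R\times\R^{n-1}$ and $y=r\omega$ with $|\omega|=1$. Choose periodic functions $\rho(t)$ and $\lambda(w)$, smooth and positive off the lattice, such that
\[
\rho\le\min\{|t|,\tfrac14\},\quad\rho=|t|\ \text{for }|t|\le\tfrac18,\qquad
\lambda\le\tfrac12,\quad\lambda=|w|\ \text{for }|w|\le\tfrac14 .
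\]
Let $\gamma$ be smooth with integral $1$ and compact support in the unit ball of $\R^{n-1}$. Let $h$ be smooth and odd with $h=1$ on $[\frac12,\infty)$. Put
\[
\tau^0=\rho^{1-n}\gamma(w/\rho)\,(1,\rho'w/\rho),\qquad z^0=\tfrac12h(t/\lambda(w)).
\]
Off the origin, $\dv\tau^0=0$ and $\nabla z^0=0$ on the support of $\tau^0$. For $r\le\frac18$ we have $z^0=Z(\omega)$ and $\tau^0=r^{1-n}g(\omega)\omega$, with $Z$ and $g$ smooth. Since $g$ is odd in $\omega_1$, it has mean zero on the sphere. Hence $g=\dv_SX$ for a smooth tangent field $X$.

For any smooth $a(r)$ and any tangent field $X$, the field
\[
D[a,X]=a\,r^{1-n}(\dv_SX)\,\omega-a'r^{2-n}X
\]
is divergence free for $r>0$. Take $a>0$ with $a=r^\alpha$ near $0$ and $a=1$ for $r\ge\frac1{16}$. Take $\chi(r)$ smooth, equal to $1$ for $r\le\frac1{16}$ and to $0$ for $r\ge\frac1{10}$. Define
\[
z=\Big(\frac{z^0}a,\frac1a\Big),\qquad
\tau=\begin{cases}\big(D[a,X],\,-D[a\chi,ZX]\big),&r<\frac18,\\(\tau^0,0),&r\ge\frac18.\end{cases}
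\]
For $r\ge\frac1{16}$ we have $\tau\cdot\nabla z=\tau^0\cdot\nabla z^0=0$. For $r<\frac1{16}$,
\[
D[a,X]\cdot\nabla(Z/a)=-\frac{a'}a\,r^{1-n}\dv_S(ZX)=D[a,ZX]\cdot\nabla(1/a),
\]
so again $\tau\cdot\nabla z=0$.

Surface divergences have mean zero. The boundary term of $\tau$ against a test function on a sphere of small radius $r$ is therefore $O(r^{\alpha+1})$, and so $\dv\tau=0$ across the origin. The mean of $\tau$ is given by its fluxes through the faces of the cell, and it equals $e_1\otimes e_1$. The other properties are clear from the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Regard $z$ and $\tau$ as functions on $\R^d$ independent of $y_d$, with values in $\R^N$ and $\R^{d\times N}$ obtained by adding zeros. Let $r$ be the distance to $\Z^n\times\R$. Let $\mu$ be periodic and independent of $y_d$, smooth and positive for $r>0$, and equal to $r^{\alpha+1-n}$ for small $r$. Then $\tau/\mu$ is bounded, and $\mu\in L^{q'}(Y)$ whenever $\alpha+1>n/q$.

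Choose a smooth $\beta$ such that $\beta(t)-t$ is periodic and $\beta=0$ on $[-\frac14,\frac14]$. Put
\[
z^1=z,\qquad z^j=\beta(y_j)e_1\ \ (2\le j\le n),\qquad z^d=y_de_1 .
\]
Then $z^j-y_je_1$ is periodic and $\tau\cdot\nabla z^j=0$ for all $j$. Fix $0\ne\varphi\in C_c^\infty(\Omega)$. The constants $C_0,C_1$ below do not depend on the small parameter $\kappa$.

\medskip\noindent
\textbf{Step 1: setting (a).} Take $N=2$ and $\alpha=n/q$. The hypothesis on the exponents says precisely that $(\alpha+1)p<n$, so $\nabla z\in L^p(Y)$. With $\xi_d$ the last row of $\xi$, set
\[
T=\tau/\mu,\qquad M(y,\xi)=\kappa|\xi|^p+\kappa|\xi_d|^q+|T(y)\cdot\xi|^q,\qquad F=\varphi\,e_1\otimes e_1 .
\]
For fixed $\kappa$, the solutions $u^\eps$ are bounded in $W^{1,p}$. By the Poincar\'e inequality in the direction $x_d$, they are also bounded in $L^q$. We claim that
\begin{equation}\label{ibp}
\int\varphi\,\tau(x/\eps)\cdot\nabla u^\eps=-\int\tau(x/\eps)\cdot(\nabla\varphi\otimes u^\eps).
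\end{equation}
Both integrands are integrable. Test $\dv\tau(\cdot/\eps)=0$ with $\varphi u^\eps$, cut off at distance $\varrho$ from the singular lines. For fixed $\eps$, the error is at most
\[
C\varrho^{-1}\varrho^{\alpha+1-n+n/q'}\|u^\eps\|_{L^q(U_\varrho)}=C\|u^\eps\|_{L^q(U_\varrho)},
\]
where $U_\varrho$ is the $2\varrho$--neighbourhood of these lines. It tends to $0$ with $\varrho$, which proves \eqref{ibp}.

Let $u^\eps\wto u_0$ along a sequence. Then $u^\eps\to u_0$ in measure, while $|\tau(\cdot/\eps)|^{q'}$ is equi-integrable. Thus the right side of \eqref{ibp} tends to $\ell:=\int F\cdot\nabla u_0$. The left side is at most
\[
C_1\Big(\int M^\eps(\nabla u^\eps)\Big)^{1/q}\le C_1\Big(\int F\cdot\nabla u^\eps\Big)^{1/q}.
\]
Hence $\ell\le C_0:=C_1^{q'}$.

On the other hand, the competitor $\sum_jb_j(z^j-y_je_1)$ shows that
\[
f(b\otimes e_1)\le C\kappa(|b|^p+|b|^q)\qquad(b\in\R^d).
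\]
Choose $v\in C_c^\infty(\Omega)$ with $\int\varphi\,\partial_1v=C_0+2$. Then choose $\kappa$ so small that $\int f(\nabla v\otimes e_1)\le1$. If $u$ is a weak solution of \eqref{H}, Young's inequality and \eqref{coer} give
\[
C_0+2=\int\hat A(\nabla u)\cdot(\nabla v\otimes e_1)\le1+\int\hat A(\nabla u)\cdot\nabla u=1+\int F\cdot\nabla u .
\]
Therefore $u_0\ne u$.

\medskip\noindent
\textbf{Step 2: setting (b).} Take $N=3$, and choose $\alpha$ with
\[
n/q<\alpha+1<\min\{n/p-1,\ n/q+1\}.
\]
Set
\[
T=\tau/\mu+e_d\otimes e_3,\qquad M(y,\xi)=\kappa|\xi|^p+|T(y)\cdot\xi|^q,\qquad m_2(t)=C(t^p+t^q).
\]
The regularized problems are then posed in $W^{1,q}$. The field $\mu T\in L^{q'}(Y)$ is divergence free. Let $\bar T$ be its mean, and put $F=\varphi\bar T$.

For $w\in W^{1,q}_{per}$ we have $\bar T\cdot\xi=\int_Y\mu T\cdot(\xi+\nabla w)$. Hence $|\bar T\cdot\xi|\le\|\mu\|_{q'}f(\xi)^{1/q}$. By \eqref{coer}, a weak solution $u$ of \eqref{H} satisfies $\int F\cdot\nabla u\le C_1(\int F\cdot\nabla u)^{1/q}$. Thus $\int F\cdot\nabla u\le C_0:=C_1^{q'}$.

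We now construct smooth competitors of low energy. In the cell, multiply $z$ by a standard cut-off which vanishes for $r\le\varrho$ and equals $1$ for $r\ge2\varrho$; call the result $z_\varrho$. Put $w^1=z_\varrho-y_1e_1$, and $w^j=z^j-y_je_1$ for $2\le j\le n$, extended periodically. These functions are bounded in $W^{1,p}(Y)\cap L^q(Y)$ uniformly in $\varrho$, because $(\alpha+1)p<n$ and $\alpha q<n$.

The smooth periodic function $k_\varrho=T\cdot\nabla z_\varrho$ is independent of $y_d$ and supported in $\{\varrho\le r\le2\varrho\}$. It satisfies
\[
\|k_\varrho\|_{W^{1,p}(Y)}\le C\varrho^{n/p-\alpha-2}\to0 .
\]
Choose $\varrho=\varrho(\eps)$ so that this norm is $o(\eps)$. Choose $V\in C_c^\infty(\Omega)$ such that $v=\partial_dV$ satisfies $\int\varphi\,\partial_1v=C_0+2$. Define
\[
U^\eps=ve_1+\eps\sum_{j\le n}\partial_jv\,w^j(x/\eps)-\partial_1V\,k_\varrho(x/\eps)\,e_3\in C_c^\infty(\Omega;\R^3).
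\]
In $T(x/\eps)\cdot\nabla U^\eps$ the term $\partial_1v\,k_\varrho$ occurs twice, with opposite signs. What remains is
\[
\eps\sum_{j\le n}T(x/\eps)\cdot\big(\nabla\partial_jv\otimes w^j(x/\eps)\big),
\]
which is $O(\eps)$ in $L^q$. Also, $\nabla U^\eps$ is bounded in $L^p$ and $U^\eps\to ve_1$ in $L^1$. For small $\kappa$ we thus have $\limsup_\eps\int M^\eps(\nabla U^\eps)\le1$.

By minimality,
\[
\int F\cdot\nabla u_\delta^\eps\ge\int F\cdot\nabla U^\eps-\int M_\delta^\eps(\nabla U^\eps).
\]
Let $\delta\to0$ and then $\eps\to0$. Every limit point $u_0$ of $(u^\eps)$ satisfies $\int F\cdot\nabla u_0\ge C_0+1$, so it does not solve \eqref{H}.
\end{proof}

\subsection{Failure of convergence for smooth coefficients}

\begin{proof}[Proof of Theorem~\ref{T3}]
Now let $n=d-2$, and write $x=(s,t)\in\R^n\times\R^2$ and $s=(s',s_n)$. Let $\gamma=2$ if $d\ge6$, and $\gamma=3/2$ if $d=5$. Take $p=9/8$ and an even integer $q>n$. Note that
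\begin{equation}\label{pexp}
2\gamma p<\gamma+n-1 .
\end{equation}
The unknown is $u=(u^1,u^2)$ with $u^i\in\R^n$, and we define $P$ by
\[
P\nabla u=\big(\curl_su^1,\ \curl_su^2,\ \partial_{t_1}u^2-\partial_{t_2}u^1\big).
\]

\medskip\noindent
\textbf{Step 1: the domain.} Let $a(t_1)$ be smooth and nondecreasing, with $a=0$ on $[-\frac12,\frac12]$ and $a=\pm1$ for $\pm t_1\ge1$. Let $b\ge0$ be smooth on $[0,\infty)$ and constant near $0$, with $b=0$ on $[4,5]$, $\{b\le1\}=[3,6]$, and $1$ a regular value. Put
\[
O=\{|s'|^\gamma+(s_n-a(t_1))^2+b(|t|)\le1\},\qquad\Omega=B_{20}\setminus O .
\]
The set $O$ is a solid torus. The gradient of its defining function does not vanish on $\partial O$, so $\Omega$ is a domain of the stated regularity.

For $|\theta|\le1$ let $K_\theta=\{s:|s'|^\gamma+(s_n-\theta)^2\le1\}$, and put $\Gamma_\pm=K_0\cap K_{\pm1}$. The sets $\Gamma_\pm\subset\overline B_1$ are convex, contain $0$ and have interior points. By convexity in $\theta$, we have $\Gamma_\pm\subset K_{\pm\theta}$ for $0\le\theta\le1$.

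\medskip\noindent
\textbf{Step 2: a functional controlled by $P\nabla u$.} We fix four auxiliary objects:
\begin{itemize}
\item a smooth radial function $\rho(t)$, equal to $1$ for $|t|\le4$ and to $0$ for $|t|\ge5$, and the field $\omega=(\partial_2\rho,-\partial_1\rho)$;
\item a smooth function $\chi(t_1)$, equal to $0$ for $t_1\le-\frac12$ and to $1$ for $t_1\ge\frac12$;
\item smooth probability densities $\beta_\pm$ supported in the interiors of $\Gamma_\pm$;
\item a field $J\in C_c^\infty(B_1;\R^n)$ with $\dv J=\beta_--\beta_+$.
\end{itemize}
For $u\in W_0^{1,1}(\Omega)$, extended by zero, set
\[
v(s)=\int\chi\,(\omega_1u^1+\omega_2u^2)\,dt,\qquad\ell(u)=\int J\cdot v\,ds .
\]
Taking a primitive in $s_1$, we can write $\ell(u)=\int F_0\cdot\nabla u$ with $F_0\in C^\infty(\overline\Omega)$. We claim that
\begin{equation}\label{key}
|\ell(u)|\le C\|P\nabla u\|_{L^q}\quad\text{if }\nabla_su\in L^q(\{|s|<\varrho\})\text{ for some }\varrho>0,
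\end{equation}
with $C$ independent of $\varrho$.

To prove this, let
\[
e(s)=\int(\omega_1u^1+\omega_2u^2)\,dt=\int\rho\,(\partial_{t_1}u^2-\partial_{t_2}u^1)\,dt .
\]
Then $\|e\|_q+\|\curl v\|_q\le C\|P\nabla u\|_q$. On the support of $\omega$ we have $b=0$. In addition, $a\ge0$ where $\chi\ne0$, and $a\le0$ where $\chi\ne1$. Since $u=0$ in $O$, it follows that
\[
v=0\ \text{ on }\Gamma_+,\qquad v=e\ \text{ on }\Gamma_- .
\]
The Poincar\'e homotopy formula on $B_1$ reads $v=\nabla g+R$, where
\[
g(s)=\int_0^1v(\theta s)\cdot s\,d\theta,\qquad
R_i(s)=\int_0^1\theta\sum_ks_k(\partial_kv_i-\partial_iv_k)(\theta s)\,d\theta .
\]
It extends to our $v$ by mollification, because $v\in W^{1,1}$, $v$ is in $L^q$ near $0$, $\curl v\in L^q$, and $\int_0^1\theta^{-n/q}d\theta<\infty$. Minkowski's inequality gives
\[
\|R\|_{L^q(B_1)}\le C\|\curl v\|_q,\qquad\|g\|_{L^q(\Gamma_+\cup\Gamma_-)}\le C\|e\|_q .
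\]
As $\ell(u)=\int(\beta_+-\beta_-)g+\int J\cdot R$, the estimate \eqref{key} follows.

\medskip\noindent
\textbf{Step 3: singular functions which violate \eqref{key}.} Take $\eta\in C_c^\infty((-2,2)\times(1,7))$ with $\eta=1$ on $[-1,1]\times[2,6]$. Let $\psi\in W^{2,p}(\R^n)$ be supported in $B_5$, with $\psi=1$ on $K_1$ and $\psi=0$ on $K_{-1}$. Put
\[
u_\psi=(\partial_1\eta\,\nabla\psi,\ \partial_2\eta\,\nabla\psi).
\]
Then $P\nabla u_\psi=0$. At a point of $O$, either $|t_1|\le1$ and $\nabla\eta=0$, or $s\in K_1\cup K_{-1}$, where $\nabla\psi=0$ a.e. Thus $u_\psi\in W_0^{1,p}(\Omega)$. Moreover,
\[
\ell(u_\psi)=\int J\cdot\nabla\psi\,ds\int\chi\,\omega\cdot\nabla\eta\,dt
=1\cdot\Big(-\int_{\{t_2>0\}}\chi'\,\partial_2\rho\,dt\Big)=1 .
\]

Such a function $\psi$ exists. Take $\chi_0\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Take $Z$ smooth, equal to $0$ on $(-\infty,-\frac18]$ and to $1$ on $[\frac18,\infty)$. Put
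\[
\psi(s)=\chi_0(s)\,Z(s_n/|s'|^\gamma).
\]
On $K_{\pm1}$ we have $\pm s_n\ge|s'|^\gamma/2$, so $\psi$ has the required values. It is smooth off the origin. Near the origin its derivatives are supported in $\{|s_n|\le|s'|^\gamma/8\}$, where $|\nabla^k\psi|\le C|s'|^{-k\gamma}$ for $k=1,2$. By \eqref{pexp}, and since a point is removable, $\psi\in W^{2,p}$.

This already proves the last assertion of the theorem. At $\nu u_\psi$, with $\nu>0$, the functional $\int(|\nabla u|^p+|P\nabla u|^q)$ equals $C\nu^p$. If $u_k\in C_c^\infty$ and $u_k\wto\nu u_\psi$ in $W^{1,p}$, then \eqref{key} gives $\liminf\int|P\nabla u_k|^q\ge c_1\nu^q$ with $c_1>0$. For large $\nu$ this is strictly larger.

\medskip\noindent
\textbf{Step 4: the oscillating medium.} Let $r:\R^n\to[p,q]$ be smooth and $\Z^n$--periodic, with $r=q$ on $B_{1/200}$ and $r=p$ outside $\Z^n+B_{1/100}$. Let $G_r(\xi)=(1+|\xi|^2)^{r/2}-1$, and let $\xi_s$ consist of the first $n$ rows of $\xi$. Put
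\[
M(y,\xi)=G_p(\xi)+|P\xi|^q+G_{r(y_1,\dots,y_n)}(\xi_s).
\]
This function is smooth and strictly convex in $\xi$, and it satisfies (M1) and (M2). Since $pM\le\xi\cdot\nabla_\xi M\le qM$, both $M$ and $M^*$ satisfy $\Delta_2$. The infimum of $M$ over a cube is obtained by replacing $r$ with its minimum $r_0$, so it is convex in $\xi$. As $G_r\le C\max\{1,|\xi|\}^{r-r_0}G_{r_0}$ and $r$ is Lipschitz, (M3) holds.

We pose \eqref{P} on the translate $\Omega+(e_n,0)$, with $F$ the translate of $\lambda F_0$ and $\lambda$ large. In the original coordinates, the exponent becomes $r((s+e_n)/\eps)$.

\emph{The sequence $\eps=1/k$.} Here the exponent equals $q$ near $s=0$, so \eqref{key} applies to $u^\eps$. Since $\|P\nabla u^\eps\|_q^q\le\int M^\eps(\nabla u^\eps)\le\lambda\ell(u^\eps)$, we obtain
\begin{equation}\label{low}
\lambda\ell(u^\eps)\le C\lambda^{q'} .
\end{equation}

\emph{The sequence $\eps=1/(k+\frac12)$.} Now the exponent equals $p$ outside the balls of radius $\eps/100$ centred at the points $\bar s\in\eps(\Z^n+e_n/2)$. On $D=B(\bar s,\eps/50)$ replace $\psi$ by $\psi-\vartheta(\psi-L)$. Here $\vartheta$ is a standard cut-off between the two concentric balls, and $L$ is the affine function such that $\psi-L$ and its gradient have mean zero on $D$. The resulting function $\psi_\eps$ is affine on each smaller ball. By the Poincar\'e inequality, $\|\psi_\eps\|_{W^{2,p}}\le C$.

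This modification does not change $\psi$ on $K_{\pm1}$. Indeed, let $s\in D\cap K_1$. Then $s_n\ge0.48\,\eps$, so the diameter of $D$ is at most $s_n/12$. Also $|s'|^\gamma\le2s_n$. Hence every $\tilde s\in D$ satisfies
\[
\tilde s_n\ge\tfrac{11}{12}s_n,\qquad|\tilde s'|^\gamma\le2\big(2s_n+\tfrac1{12}s_n\big),
\]
and so $\tilde s_n/|\tilde s'|^\gamma>\frac18$. Thus $\psi=1=L$ on $D$. The argument for $K_{-1}$ is symmetric.

Step 3 therefore applies to $\psi_\eps$, and $\nabla_su_{\psi_\eps}=0$ wherever the exponent exceeds $p$. This gives $\int M^\eps(\nu\nabla u_{\psi_\eps})\le C\nu^p$ for all $\nu>0$. By minimality,
\begin{equation}\label{high}
\lambda\ell(u^\eps)\ge\sup_{\nu>0}(\lambda\nu-C\nu^p)=c_2\lambda^{p'},\qquad c_2>0 .
\end{equation}

The constants in \eqref{low} and \eqref{high} are independent of $k$ and $\lambda$, and $p'>q'$. Fix $\lambda$ with $c_2\lambda^{p'}>C\lambda^{q'}$. Both sequences of solutions are bounded in $W_0^{1,p}$, and $\ell$ is weakly continuous. Their weak limit points are therefore different.
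\end{proof}

\appendix
\section{Existence of solutions to elliptic problems}

The following result belongs to the theory initiated by Gossez \cite{G}; see also \cite{B1,B2}. We include a short proof. Let $X$ be the space of gradients of functions in $V_0^M$ or in $V^M_{per}$, and let $S$ be its annihilator in $L^{M^*}$.

\begin{Lemma}\label{ex}
Assume {\rm(A1), (A3), (A4)} and {\rm(M2)}. Suppose that $M\in\Delta_2$, or that every divergence free field in $L^{M^*}$ belongs to $S$. Then for every constant matrix $\xi_0$ and every bounded $F$ there is a unique $g\in\xi_0+X$ with $A(g)-F\in S$.
\end{Lemma}

\begin{proof}
In both cases there is a countable subset of $X\cap E^M$ whose annihilator is $S$. In the first case take a norm-dense subset. In the second, take the gradients of a $C^1$--dense set of smooth test functions. Let $X_j$ be the span of its first $j$ elements.

By \eqref{growth} and dominated convergence, the Galerkin map on $\xi_0+X_j$ is continuous. By (A3) it is coercive. Brouwer's theorem gives $g_j\in\xi_0+X_j$ such that $\sigma_j=A(g_j)$ satisfies $\sigma_j-F\perp X_j$, with $\int(M(g_j)+M^*(\sigma_j))\le C$. Along a subsequence, $g_j\wto g\in\xi_0+X$ in $L^1$ and $\sigma_j\wto^*\sigma$ in $L^{M^*}$. Then $\sigma-F\in S$, and hence
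\[
\int\sigma_j\cdot g_j=\int\sigma_j\cdot\xi_0+\int F\cdot(g_j-\xi_0)\to\int\sigma\cdot g .
\]
Monotonicity now gives $\int(\sigma-A(\eta))\cdot(g-\eta)\ge0$ for all bounded $\eta$.

Take $\eta=g1_{\{|g|\le l\}}+t\phi1_{\{|g|\le i\}}$, with $\phi$ bounded, $t>0$ and $l>i$. Let $l\to\infty$, divide by $t$, and let $t\to0$. This yields $\int_{\{|g|\le i\}}(\sigma-A(g))\cdot\phi\le0$ for all $\phi$ and $i$, so $\sigma=A(g)$. Uniqueness follows from (A4).
\end{proof}

\end{document}
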